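# A Counterexample to the Vandermonde Test for the Exact Matching Problem in Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Exact Matching problem asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. It has been known to lie in **RP** since 1987. In April 2026 a deterministic polynomial-time algorithm was announced for bipartite graphs (arXiv:2604.01571). It rests on the claim that, in every brace, an explicit Vandermonde-weighted polynomial is nonzero whenever an exact matching exists.

We disprove this claim with a coloring of $K_{14,14}$ that can be checked by hand. We also rule out the natural repairs. The test still fails with any other nodes of small degree and bit length, with almost linearly many relabelings of the vertices, and for values of $k$ strictly between the minimum and the maximum. Our results are negative: we give no new algorithm, and we do not decide whether the problem is in **P**.

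## 1 Introduction

An instance of Exact Matching (EM) consists of a graph $G$ with red and blue edges and an integer $k$. The question is whether some perfect matching of $G$ has exactly $k$ red edges. Papadimitriou and Yannakakis [11] posed the problem in 1982, and Mulmuley, Vazirani and Vazirani [10] gave a randomized polynomial-time algorithm. Removing the randomness has become a standard test case for **RP** = **P**.

Deterministic polynomial-time algorithms are known for special graph classes, such as complete and complete bipartite graphs [8] and planar graphs [12]. For arbitrary graphs, Goel [7] recently derived a running time of $2^{n^{o(1)}}$ from announced circuit lower bounds for the permanent. On the parallel side, ordinary bipartite matching has been placed in **NC** [2].

**Approximating EM.** Yuster [12] showed how to achieve exactly $k$ red edges if two vertices may stay unmatched. One may instead keep the matching perfect and relax the count. For bipartite graphs, El Maalouly [6] obtained between $0.5k$ and $1.5k$ red edges. Dürr, El Maalouly and Wulf [5] obtained between $k/3$ and $k$.

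**Solving EM by substitution.** Du [4] announced a deterministic $O(n^6)$ algorithm for bipartite EM, which would supersede these bipartite approximations. Label both sides of $G$ by $0,\dots,n-1$, view perfect matchings as permutations, and put

$$
P_{G,k}(\lambda)=\sum_{\sigma}\operatorname{sgn}(\sigma)\prod_{i=0}^{n-1}(\lambda+i)^{\sigma(i)}, \tag{1}
$$

where $\sigma$ ranges over the perfect matchings with exactly $k$ red edges. This polynomial is computable in polynomial time. The *Affine-Slice Nonvanishing Theorem* of [4] asserts the following.

> For every brace $G$, every coloring and every $k$: if $G$ has a perfect matching with exactly $k$ red edges, then $P_{G,k}\not\equiv 0$.

The algorithm of [4] splits its input into braces and applies this test to each of them. We refer throughout to the version of [4] available in December 2026.

**Our contribution.** We show that the assertion is false and that the algorithm returns wrong answers.

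**Theorem 1.** *There is a red-blue coloring of the brace $K_{14,14}$ that has a perfect matching without red edges and satisfies $P_{G,0}\equiv 0$.*

One might blame the particular nodes $\lambda+i$, or the particular labeling. Our second result shows that neither is at fault. Section 2 defines an *$L$-bounded Vandermonde test with $c$ parameters*. Such a test may label the vertices in any way, and may replace the nodes by any integer polynomials in $c$ variables whose size is controlled by $L$.

**Theorem 2.** *Let $n\ge T(3L)^{16c+32}$. For any $T$ Vandermonde tests for $K_{n,n}$ that are $L$-bounded and have $c$ parameters, there is a coloring with a blue perfect matching that all $T$ tests reject for $k=0$.*

For fixed $c$, a single test thus fails even with nodes of $n^{\gamma}$ bits, for some $\gamma=\gamma(c)>0$. For the nodes $\lambda+i$ we have $L=O(\log n)$, so trying $n/\operatorname{polylog}(n)$ labelings fixed in advance does not help.

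The instances above are easy for other algorithms, since the graph is complete bipartite and $k=0$. Our third result shows that excluding such instances does not rescue the test. It also shows that braces are no easier than arbitrary bipartite graphs.

**Theorem 3.**

1. *For every fixed $\varepsilon\in(0,1)$, EM on bipartite graphs reduces in polynomial time, with $k$ unchanged, to EM on $n^{1-\varepsilon}$-extendable bipartite graphs with $n$ vertices per side.*
2. *For every $k\ge1$ there is a labeled, colored brace $G$ with $P_{G,k}\equiv0$ that has perfect matchings with $0$, with $k$ and with $k+1$ red edges.*

The main idea is that a complete bipartite block of a Vandermonde matrix acts as a gadget. If its column labels form an arithmetic progression with difference $d$, it forces the ratio of two coordinates of any kernel vector to be minus the sum of the $d$-th powers of its nodes. Different sets of nodes can have equal power sums. We join four blocks in a cycle so that the forced ratios are consistent, which makes the matrix singular.

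## 2 Preliminaries

### 2.1 Definitions and notations

All graphs are simple and bipartite, with sides $A$ and $B$ of equal size. We call the vertices of $A$ *rows* and those of $B$ *columns*. A connected graph is *$\ell$-extendable* if every matching with at most $\ell$ edges is contained in a perfect matching. A *brace* is a 2-extendable bipartite graph [9]. In particular, $K_{n,n}$ is a brace for $n\ge3$.

**Definition (Vandermonde test).** Let $|A|=|B|=n$. A *Vandermonde test with $c\geq 1$ parameters* consists of

- a *node* $y_i\in\mathbb Z[\lambda_1,\dots,\lambda_c]$ for every row $i$, and
- a labeling of the columns by $0,\dots,n-1$.

The test is *$L$-bounded*, for an integer $L\ge1$, if the following hold.

- All nodes have total degree at most $\delta$, for some integer $\delta$ with $(\delta+1)^c\le L$.
- The absolute values of the coefficients of each node sum to at most $2^L$.

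Once a test is fixed, we identify columns with their labels and fix any order of the rows. We define $P_{G,k}$ by (1) with $y_i$ in place of $\lambda+i$, using $0^0=1$. The test *accepts* $(G,k)$ if $P_{G,k}\not\equiv0$ and *rejects* it otherwise.

**Definition (Matrix $V_H$).** Let $H$ be a subgraph with equally many rows and columns. The matrix $V_H$ is indexed by the rows and columns of $H$. Its $(i,j)$ entry is $y_i^{\,j}$ if $ij$ is an edge of $H$, and $0$ otherwise.

For a set $I$ of rows and an integer $e\ge1$ we write $p_e(I)=\sum_{i\in I}y_i^{\,e}$.

### 2.2 An observation on $P_{G,k}$

**Observation 4.** *Let $H$ be a subgraph of $G$ with only blue edges and with $\det V_H=0$. If every perfect matching of $G$ with exactly $k$ red edges contains a perfect matching of $H$, then $P_{G,k}\equiv0$.*

*Proof.* The perfect matchings of $G$ with $k$ red edges are precisely the unions $M_1\cup M_2$ in which $M_1$ is a perfect matching of $H$ and $M_2$ is a perfect matching of $G-V(H)$ with $k$ red edges. Up to one global sign, the sign of $M_1\cup M_2$ is the product of the signs of $M_1$ and $M_2$. Hence $\det V_H$ is a factor of $P_{G,k}$. ∎

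### 2.3 Previous ideas

The polynomial (1) and the test for the nodes $\lambda+i$ are due to Du [4].

Finding two sets of integers with equal power sums is the classical Prouhet–Tarry–Escott problem; see the survey [1]. We use two standard ingredients from it. One is the solution $\{0,4,7,11\}$, $\{1,2,9,10\}$ of degree three. The other is the pigeonhole proof that solutions exist, which we adapt to polynomial nodes in Lemma 7.

## 3 Instances on which the test fails

Algorithm 1 states the test. It never accepts a NO-instance. We construct YES-instances that it rejects.

> **Algorithm 1: The Vandermonde test**
>
> **Input:** A colored bipartite graph $G$ and an integer $k$.
>
> 1. Form the matrix whose $(i,j)$ entry is $y_i^{\,j}$ for a blue edge $ij$, is $x\,y_i^{\,j}$ for a red edge, and is $0$ for a non-edge.
> 2. Compute the coefficient $P_{G,k}$ of $x^k$ in its determinant.
> 3. Accept if $P_{G,k}\not\equiv0$, and reject otherwise.

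### 3.1 Overview of the main proof

By Observation 4, we need a graph $H$ that has a perfect matching although $V_H$ is singular. We build it from the following object.

**Definition (Balanced quadruple).** Let $r,s\ge1$ and $d=r+1$. Four pairwise disjoint sets of rows $I_1,I_2,I_3,I_4$ form a *balanced quadruple* if

1. $|I_1|=|I_2|=r$ and $p_1(I_1)=p_1(I_2)$, and
2. $|I_3|=|I_4|=s$ and $p_d(I_3)=p_d(I_4)$.

**Definition (Graph of a quadruple).** For an integer $u$, define

$$
\begin{aligned}
J_1&=\{u+1-t:0\le t\le r\}, & J_2&=J_1+d,\\
J_3&=\{u+d-td:0\le t\le s\}, & J_4&=J_3+1 .
\end{aligned}
$$

Suppose these sets lie in $\{0,\dots,n-1\}$. The *graph of the quadruple at position $u$* is the union of the four complete bipartite graphs between $I_h$ and $J_h$, for $h=1,2,3,4$.

**Lemma 5.** *The graph $H$ of a balanced quadruple has $2r+2s$ vertices on each side and has a perfect matching, but $\det V_H=0$.*

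We prove Lemma 5 in Section 3.2. Section 3.3 gives a balanced quadruple for the nodes of [4], and Section 3.4 gives one for arbitrary bounded nodes. Section 3.5 embeds these examples in highly extendable graphs.

### 3.2 From a balanced quadruple to a singular matrix

We first determine how the four column sets overlap.

**Observation 6.** *We have $J_1\cap J_2=J_3\cap J_4=\emptyset$, and*

$$
J_1\cap J_3=\{u\},\quad J_1\cap J_4=\{u+1\},\quad J_2\cap J_3=\{u+d\},\quad J_2\cap J_4=\{u+d+1\}.
$$

*Proof.* The sets $J_1$ and $J_2$ are adjacent intervals of $d$ integers. So they are disjoint, and each meets every residue class modulo $d$ exactly once. The sets $J_3$ and $J_4$ lie in the classes of $u$ and $u+1$, which differ because $d\ge2$. Finally, the four listed elements belong to the stated intersections because $r,s\ge1$. ∎

*Proof of Lemma 5.* By Observation 6, the graph has $2(r+1)+2(s+1)-4=2r+2s$ columns, which equals its number of rows. The sets

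$$
J_1\setminus\{u\},\qquad J_2\setminus\{u+d+1\},\qquad J_3\setminus\{u+d\},\qquad J_4\setminus\{u+1\}
$$

partition the columns and have sizes $r,r,s,s$. Matching $I_h$ arbitrarily to the $h$-th of them gives a perfect matching.

It remains to find a nonzero kernel vector. Put

$$
a=p_1(I_1)=p_1(I_2),\qquad b=p_d(I_3)=p_d(I_4),
$$

and define four polynomials in a new variable $z$:

$$
\begin{aligned}
F_1(z)&=-b\,z^{u+1-r}\prod_{i\in I_1}(z-y_i), &
F_2(z)&=z^{u+d+1-r}\prod_{i\in I_2}(z-y_i),\\
F_3(z)&=-a\,z^{u+d-sd}\prod_{i\in I_3}(z^d-y_i^d), &
F_4(z)&=z^{u+d+1-sd}\prod_{i\in I_4}(z^d-y_i^d).
\end{aligned}
$$

Every exponent of $z$ in $F_h$ lies in $J_h$, and $F_h(y_i)=0$ for all $i\in I_h$.

For $j\in J_h$, let $v_j$ be the coefficient of $z^j$ in $F_h$. Only the four shared columns are defined twice. They correspond to the two highest exponents of each set $J_h$, where the coefficients are as follows.

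| column | $F_1$ | $F_2$ | $F_3$ | $F_4$ |
|---|---|---|---|---|
| $u+d+1$ | | $1$ | | $1$ |
| $u+d$ | | $-a$ | $-a$ | |
| $u+1$ | $-b$ | | | $-b$ |
| $u$ | $ab$ | | $ab$ | |

The two definitions agree in each case, so $v$ is well defined. It is nonzero because $v_{u+d+1}=1$. For every row $i\in I_h$,

$$
(V_Hv)_i=\sum_{j\in J_h}y_i^{\,j}\,v_j=F_h(y_i)=0 .
$$

Since $\mathbb Z[\lambda_1,\dots,\lambda_c]$ is an integral domain, $\det V_H=0$. ∎

### 3.3 A balanced quadruple for the nodes $\lambda+i$

*Proof of Theorem 1.* Let $y_i=\lambda+i$. Take $r=2$, $d=3$, $s=4$ and $u=9$. In $K_{14,14}$, color blue all edges between the rows and the columns in each line of the following table. Color all other edges red.

| rows | columns |
|---|---|
| $I_1=\{3,8\}$ | $J_1=\{8,9,10\}$ |
| $I_2=\{5,6\}$ | $J_2=\{11,12,13\}$ |
| $I_3=\{0,4,7,11\}$ | $J_3=\{0,3,6,9,12\}$ |
| $I_4=\{1,2,9,10\}$ | $J_4=\{1,4,7,10,13\}$ |
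| $\{12\}$ | $\{2\}$ |
| $\{13\}$ | $\{5\}$ |

We have $p_1(I_1)=p_1(I_2)=2\lambda+11$. Moreover,

$$
\begin{aligned}
0+4+7+11&=22=1+2+9+10,\\
0+16+49+121&=186=1+4+81+100,\\
0+64+343+1331&=1738=1+8+729+1000 .
\end{aligned}
$$

It follows that

$$
p_3(I_3)=p_3(I_4)=4\lambda^3+66\lambda^2+558\lambda+1738 .
$$

So the quadruple is balanced. The blue graph consists of the graph $H$ of this quadruple and two isolated edges. By Lemma 5 and Observation 4, $P_{G,0}\equiv0$. On the other hand,

$$
(\sigma(0),\dots,\sigma(13))=(0,1,4,8,3,11,12,6,10,7,13,9,2,5)
$$

is a blue perfect matching. ∎

The graph $K_{14,14}$ is already a brace, so the algorithm of [4] tests it as a whole and wrongly answers NO. This does not conflict with the exhaustive computation reported in [4], which stops at $n=5$. Nor does it conflict with the accompanying formalization, which takes eight statements as hypotheses.

### 3.4 Balanced quadruples for arbitrary bounded nodes

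**Lemma 7.** *Fix an $L$-bounded test with $c$ parameters, and let $e\ge1$. Every set of $q_e:=32\,e^{2c+2}L^4$ rows contains disjoint nonempty subsets $I,I'$ with $|I|=|I'|$ and $p_e(I)=p_e(I')$.*

*Proof.* Put $N=e^cL$ and $K=NeL$, so that $q:=q_e=32K^2$.

Let $I$ be a subset of the given rows. The polynomial $p_e(I)$ has total degree at most $e\delta$, and there are at most $(e\delta+1)^c\le N$ monomials of such degree. Each coefficient is an integer of absolute value at most $q2^{eL}$. Hence the pair $(|I|,p_e(I))$ takes at most

$$
(q+1)\,(2q2^{eL}+1)^N\le(4q2^{eL})^{2N}
$$

values. We have $N\le K$ and $\log_2q=5+2\log_2K\le2K+3$. So the binary logarithm of this bound is at most

$$
2K(3+\log_2q)\le2K(2K+6)\le16K^2<q .
$$

There are $2^q$ subsets, so two distinct ones give the same pair. Remove their intersection from both. The remaining sets are distinct and of equal size, hence nonempty. ∎

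**Lemma 8.** *Fix an $L$-bounded test with $c$ parameters, and put $m=(3L)^{8c+16}$. Any $m$ rows and any $m$ consecutively labeled columns contain the graph of a balanced quadruple.*

*Proof.* Apply Lemma 7 with $e=1$ to $q_1$ of the rows. This gives $I_1,I_2$ of size $r\le16L^4$. Let $d=r+1$, so that $2\le d\le17L^4$. Then

$$
d\,q_d=32\,d^{2c+3}L^4\le32\cdot17^{2c+3}L^{8c+16}\le m .
$$

Since $q_1+q_d\le d\,q_d\le m$, we can apply Lemma 7 with $e=d$ to $q_d$ further rows. This gives $I_3,I_4$ of size $s\le q_d/2$.

The sets $J_1,\dots,J_4$ lie in the interval $\{u-sd,\dots,u+d+1\}$. This interval has at most $(s+2)d\le d\,q_d\le m$ elements, so a suitable $u$ places it among the given columns. ∎

*Proof of Theorem 2.* With $m$ as in Lemma 8, the hypothesis reads $n\ge Tm^2$. We choose vertex-disjoint graphs $H_1,\dots,H_T$ one after another, where $H_t$ is the graph of a balanced quadruple for the $t$-th test.

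When $H_t$ is chosen, at most $(T-1)m$ rows and at most $(T-1)m$ columns are in use. So at least $m$ rows are free. Under the labeling of the $t$-th test, the columns contain at least $Tm$ disjoint intervals of length $m$, and one of these is entirely free. Lemma 8 now provides $H_t$.

Color blue the edges of $H_1,\dots,H_T$ and of one perfect matching of the remaining vertices. Color all other edges red. By Lemma 5 there is a blue perfect matching. Every blue perfect matching contains a perfect matching of $H_t$, and $V_{H_t}$ is singular for the $t$-th test. By Observation 4, the $t$-th test rejects. ∎

Some restriction on the nodes is necessary in Theorem 2. If they are $n$ independent variables, distinct matchings give distinct monomials and the test is correct. Deciding whether $P_{G,k}$ vanishes is then just a restatement of EM.

### 3.5 Embedding an instance in a highly extendable graph

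Let $G$ be a colored graph with sides $A,B$ of size $n$. Let $k\ge0$ and $w\ge n+2$, and put $N=k+2$.

**Definition (Graph $G^w$).** Add to $G$ new row sets $A_1,\dots,A_N$ and new column sets $B_1,\dots,B_N$, each of size $w$. Then add the following complete bipartite graphs, which we call *pieces*:

- a blue piece between $A_i$ and $B_i$, for $1\le i\le N$;
- a red piece between $A_{i+1}$ and $B_i$, for $1\le i<N$, and one between $A_1$ and $B_N$;
- a red piece between $A$ and $B_N$, and one between $A_1$ and $B$.

The pieces of the first two kinds form the *ring*.

**Lemma 9.** *The perfect matchings of $G^w$ with exactly $k$ red edges are precisely the unions of such a matching of $G$ with perfect matchings of the $N$ blue pieces. Moreover, $G^w$ is $(w-n)$-extendable.*

*Proof.* Let $M$ be a perfect matching of $G^w$. Suppose it has $w-\phi_i$ edges between $A_i$ and $B_i$. For $i<N$, count the edges of $M$ between $B_i$ and $A_{i+1}$. Seen from $B_i$ there are $\phi_i$ of them, and seen from $A_{i+1}$ there are $\phi_{i+1}$. So all $\phi_i$ have a common value $\phi$, and $M$ has at least $(k+1)\phi$ red edges.

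If $M$ has exactly $k$ red edges, then $\phi=0$, and $M$ has the stated form. Conversely, every such union has exactly $k$ red edges.

The graph $G^w$ is connected. Let $F$ be a matching with at most $w-n$ edges. Suppose it has $g$ edges in $G$, $f_b$ blue ring edges and $f_r$ red ring edges. Put $\phi=n-g+f_r$, and give each piece a quota as follows.

| piece | quota |
|---|---|
| $A_i$ to $B_i$ | $w-\phi$ |
| $A_{i+1}$ to $B_i$, for $i<N$ | $\phi$ |
| $A_1$ to $B_N$ | $f_r$ |
| $A$ to $B_N$, and $A_1$ to $B$ | $n-g$ each |

The quotas at each new vertex set sum to $w$. At $A$ and at $B$, the quota equals the number of vertices not covered by $F\cap E(G)$.

No piece contains more edges of $F$ than its quota. For the red pieces this is immediate. For the blue pieces it follows from $f_b+f_r\le w-n$.

We can therefore distribute the vertices not covered by $F$ among the pieces so that each piece meets its quota on both sides. Each piece is complete, so its new vertices can be matched to each other. This extends $F$ to a perfect matching. ∎

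*Proof of Theorem 3.* For the first part we may assume $k\le n$, since otherwise the answer is NO. Choose

$$
w=\max\{\,2n+2,\ \lceil(4N)^{1/\varepsilon}\rceil\,\},
$$

which is polynomial in $n$. Each side of $G^w$ has $n'=n+Nw\le2Nw$ vertices, and

$$
(n')^{1-\varepsilon}\le2Nw^{1-\varepsilon}\le w/2\le w-n .
$$

By Lemma 9, the instance $(G^w,k)$ is equivalent to $(G,k)$, and $G^w$ is $(n')^{1-\varepsilon}$-extendable.

For the second part, let $H_0$ be the blue graph from the proof of Theorem 1. Let $G$ be the disjoint union of $H_0$ and $k+1$ four-cycles, each with exactly one red edge. With $w=n+2$, the graph $G^w$ is a brace by Lemma 9. Keep the labels $0,\dots,13$ on $H_0$, and label the other vertices arbitrarily.

Use the blue pieces and a perfect matching of $H_0$, and choose the matching in each four-cycle freely. This gives perfect matchings with any number of red edges from $0$ to $k+1$.

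By Lemma 9, every perfect matching with exactly $k$ red edges contains a perfect matching of $H_0$. Since $\det V_{H_0}=0$, Observation 4 gives $P_{G^w,k}\equiv0$. ∎

## 4 Conclusion

The Affine-Slice Nonvanishing Theorem is false, and the algorithm of [4] does not solve bipartite EM. To our knowledge, no other polynomial-time algorithm has been announced, so the bipartite problem should again be regarded as open. In particular, the approximation algorithms of [5, 6] are not superseded by [4].

Our results also limit the possible repairs. By Theorem 2, a correct Vandermonde test fixed in advance needs many parameters, large nodes or many labelings. By Theorem 3, an algorithm for braces would already solve the whole bipartite problem, so passing to braces gains nothing by itself.

Theorem 2 does not cover nodes of arbitrary polynomial bit length, or nodes chosen after inspecting the coloring. The central questions also remain unanswered here. One is whether EM is in **P**. The other is whether it has a deterministic fixed-parameter algorithm in $k$, a question that also underlies the derandomization of other parameterized algorithms [3].
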